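\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sharp bounds on the deformation of relativistic magnetized stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the mass quadrupole moment $Q$ that a weak dipole magnetic
field induces in a relativistic star, using only the mass $M$ and the
magnetic moment $\mu$. For barotropic stars in which $p/\rho$ is at most
unity and does not increase outward, we prove $Q<5\mu^2/M$ at every
compactness. For moderately compact stars we prove $Q>\mu^2/M$, for any
equation of state and any radial distribution of the current. The
constants 1 and 5 are both optimal, and the lower bound can fail for
ultracompact stars. Closed-form bounds on the ellipticity follow.
\end{abstract}

\section{Introduction}

The magnetic field of a neutron star distorts it, and a distorted
rotating star emits gravitational waves. Timing observations give an
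estimate of the magnetic dipole moment, but the equation of state (EOS)
is poorly known. It is therefore useful to know how far the dipole moment
alone determines the deformation.

Ferraro (1954) solved the problem for a homogeneous Newtonian star.
Relativistic models were computed by Bocquet et al.\ (1995) and Bonazzola
\& Gourgoulhon (1996). Konno, Obata \& Kojima (1999, hereafter KOK)
adapted the method of Hartle (1967) to reduce the weak-field problem to
ordinary differential equations, and obtained the ellipticity of
polytropes numerically. Their scheme has been extended to mixed fields
(Ioka \& Sasaki 2004; Colaiuda et al.\ 2008) and to stratified matter
(Yoshida et al.\ 2012). Chatterjee et al.\ (2026) found it accurate up to
polar fields of a few times $10^{16}$\,G.

The dependence on the EOS has been studied by sampling models (Haskell et
al.\ 2014; Soldateschi et al.\ 2021). The work closest to ours is that of
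Jayawiguna et al.\ (2026). From the KOK equations with ten tabulated EOS
they found approximate relations among the dipole moment, the quadrupole
moment and the ellipticity, with a scatter of order 10\%. They also gave
the Newtonian values $QM/\mu^2=5$ for uniform density and
$3\pi^2(12-\pi^2)/(\pi^2-6)^2\simeq4.21$ for the polytrope of index one.
We know of no earlier result that limits this ratio for a general EOS.

Here we derive such limits. As in KOK, the field is poloidal and dipolar
and is kept to second order, while the background is fully relativistic.
The background is a regular static fluid sphere of mass $M$, radius $R$
and mass function $m(r)$. Its pressure $p$ and energy density $\rho$ are
non-negative, and $\rho(r)$ is piecewise smooth and non-increasing. We
take $Q>0$ for an oblate star. The results are the following.
\begin{enumerate}
\item[(i)] Let the magnetized star be barotropic, as in KOK. If
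$p\le\rho$ and $p/\rho$ does not increase outward, then at any
compactness
\begin{equation}\label{upper}
 Q<5\mu^2/M .
\end{equation}
\item[(ii)] Let the current have any non-zero radial profile. If
\begin{equation}\label{gcond}
 g\equiv\frac{m/r+4\pi r^2p}{\sqrt{1-2m/r}}\le\frac13
\end{equation}
throughout the star, then for any EOS
\begin{equation}\label{lower}
 Q>\mu^2/M .
\end{equation}
\item[(iii)] For the stars that satisfy the hypotheses of both (i) and
(ii), the set of values of $QM/\mu^2$ is exactly the interval $(1,5)$.
\end{enumerate}
The conditions in (i) hold for every EOS with $p/\rho\le dp/d\rho\le1$,
and for uniform stars with central pressure at most $\rho$. At the
surface, Eq.~(\ref{gcond}) reads $M/R\le(\sqrt{10}-1)/9\simeq0.24$.

We start from an integral of the magnetic stress against a source-free
solution. Integrals of this kind were used for elastic stresses by
Ushomirsky et al.\ (2000) and Johnson-McDaniel \& Owen (2013). The main
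work here is to estimate the integral without losing the sharp constants.

Section~2 treats the background and the magnetic field. In Sect.~3 we
reduce $Q$ to a quadrature. The bounds are proved in Sect.~4 and discussed
in Sect.~5. We use Gaussian units with $c=G=1$.

\section{Dipole fields on the spherical background}

\subsection{The background star}

The unperturbed metric is
$-e^{\nu}dt^2+e^{\lambda}dr^2+r^2d\Omega^2$. We put $N=e^{\nu/2}$ and
$u=e^{-\lambda/2}$, and introduce a radial variable $s$ by
$ds=dr/(ru)$. It runs from $-\infty$ at the center to $+\infty$ at
infinity. A dot denotes $d/ds$, and integrals without limits extend over
the whole range. The function in Eq.~(\ref{gcond}) is $g=\dot N/N$.
We also define
\begin{gather*}
 \kappa=u+g,\qquad \tau=u-g,\qquad k=\kappa-1,\qquad d=1-\tau,
 \qquad \omega=N/r,\\
 E=4\pi r^2\rho,\qquad P=4\pi r^2p,\qquad D=\frac{E+3P}{3g}.
\end{gather*}
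The equations of hydrostatic equilibrium then give
\begin{equation}\label{bg}
\begin{gathered}
 \kappa^2=1+g^2+2P,\qquad \dot u=ug-E-P,\qquad \dot g=(3D-\kappa)g,\\
 \dot\kappa=2P-g^2,\qquad \dot\omega=-\tau\omega,\qquad
 (Nr)^{\displaystyle\cdot}=\kappa Nr .
\end{gathered}
\end{equation}
The enclosed active mass ${\cal M}=Nrg$ obeys
$\dot{\cal M}=Nr(E+3P)=3D{\cal M}$ and equals $M$ outside the star.

Since $\rho$ is non-increasing, $E\le3m/r$. Hence
\begin{equation}\label{Drange}
 P/g\le D\le u\le1\le\kappa .
\end{equation}
Equations (\ref{bg}) and (\ref{Drange}) give
\begin{equation}\label{ddot}
 \dot d=2(E+P)+k-d-kd=(6D-2\kappa)g+g^2-2P\le d(2-d).
\end{equation}
As $d\to0$ at the center, we have $0<d<2$ everywhere. This is the
inequality of Buchdahl (1959).

We shall use the following comparison principle several times. Suppose
that $F$ is bounded near the center and $\dot F\ge-cF$, where $c$ has a
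positive limit as $s\to-\infty$. Then $F\ge0$ everywhere, because
$F\exp\int_0^s c\,ds$ is non-decreasing and tends to zero at the center.

\subsection{The magnetic field}

The potential and the current are $A_\phi=-A(r)\sin^2\theta$ and
$J_\phi=-j_1(r)\sin^2\theta$, where $A$ is the function $a_1$ of KOK. The
current is regular at the center and vanishes outside the star. With
$J=4\pi r^2j_1$, the Maxwell equation is
\begin{equation}\label{maxwell}
 \ddot A=\tau\dot A+2A-J ,
\end{equation}
and $A\simeq\mu/r$ at infinity. In a barotropic star, equilibrium
requires (KOK)
\begin{equation}\label{current}
 j_1=c_0r^2(\rho+p),
\end{equation}
where $c_0$ is a constant that we take positive.

Let $f_1$ be the source-free solution of Eq.~(\ref{maxwell}) that is
regular at the center, and $f_2$ the one that decays at infinity. We
normalize them by $f_1\simeq r^2$ and $f_2\simeq1/r$ at large $r$. Since
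$(\omega\dot f_i)^{\displaystyle\cdot}=2\omega f_i$, both are positive,
$f_1$ increases and $f_2$ decreases. Their Wronskian is
$\omega(\dot f_1f_2-f_1\dot f_2)=3$. We put $n_1=\dot f_1/f_1$ and
$n_2=-\dot f_2/f_2$, so that
\begin{equation}\label{ric}
 \dot n_1=2+\tau n_1-n_1^2,\qquad \dot n_2=n_2^2+\tau n_2-2 .
\end{equation}
The solution of Eq.~(\ref{maxwell}) is
\begin{equation}\label{green}
 A=f_2\hat\mu+f_1\eta,\qquad \dot A=-n_2f_2\hat\mu+n_1f_1\eta ,
\end{equation}
where
\begin{equation}\label{muhat}
 \hat\mu(s)=\frac13\int_{-\infty}^s\omega Jf_1\,ds,\qquad
 \eta(s)=\int_s^\infty\frac{f_2}{f_1}\,d\hat\mu .
\end{equation}
Outside the star $\hat\mu=\mu$ and $\eta=0$.

In the rest of this section we assume the hypotheses of (i). From
Eqs.~(\ref{bg}) and (\ref{ric}),
\[
 (n_1-2u)^{\displaystyle\cdot}=2(E-P)-(n_1+2u-\tau)(n_1-2u).
\]
With $\bar n=2-2d/5$, Eq.~(\ref{ddot}) gives
\[
 (\bar n-n_1)^{\displaystyle\cdot}\ge
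 \tfrac4{25}d^2-(\bar n+n_1-\tau)(\bar n-n_1).
\]
The comparison principle therefore yields
\begin{equation}\label{n1}
 2u\le n_1\le2-\tfrac25d .
\end{equation}
Since $k=2u+d-2$ and $g=(k+d)/2$, it follows that
\begin{equation}\label{kg}
 k\le\tfrac35d,\qquad g\le\tfrac45d<\tfrac85,\qquad
 k\ge\sqrt{1+g^2}-1\ge\tfrac13g^2 .
\end{equation}
The last step uses $g^2<3$.

Next, $n_2\to1$ at infinity. If $n_2\ge2$ at some point, then
Eq.~(\ref{ric}) with $\tau>-1$ makes $n_2$ increase from there on, which
is impossible. For $F=n_2-1-d/4$ we find
\[
 \dot F=(n_2+1+\tfrac14d+\tau)F-\tfrac14(\dot d+d+\tfrac34d^2).
\]
The coefficient of $F$ is positive. The last bracket is non-negative,
because Eqs.~(\ref{ddot}) and (\ref{kg}) give $\dot d\ge-d-3d^2/5$. A
negative $F$ would thus keep decreasing, whereas $F\to0$ at infinity.
We conclude that
\begin{equation}\label{n2}
 1+\tfrac14d\le n_2<2,\qquad
 \delta\equiv1-n_1+n_2\ge\tfrac{13}{20}d .
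\end{equation}
As $\hat\mu$ and $\eta$ are non-negative, Eq.~(\ref{green}) now gives
\begin{equation}\label{Adot}
 |\dot A|\le2A .
\end{equation}

Finally, for the current (\ref{current}) we have
$d\hat\mu=\psi\,d{\cal M}$ inside the star, with
\[
 \psi=\frac{c_0f_1}{3}\,\frac{\rho+p}{\rho+3p}.
\]
The last factor does not decrease outward, and $n_1\ge2u\ge2D$. Hence
$\psi/{\cal M}^{2/3}$ is non-decreasing, and integration gives
\begin{equation}\label{growth}
 \hat\mu\le\tfrac35\psi{\cal M},\qquad\mbox{that is,}\qquad
 5D\hat\mu\le\dot{\hat\mu}.
\end{equation}
The second form holds trivially outside the star.

\section{Quadrupole moment of the equilibrium configuration}

\subsection{Perturbation equations}

At second order in the field, the quadrupole perturbation multiplies
$g_{tt}$ by $1+2h_2P_2(\cos\theta)$ and the angular part of the metric by
$1+2k_2P_2(\cos\theta)$. In our variables, the equations of KOK for $h_2$
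and $v_2=h_2+k_2$ are
\begin{align}
 \dot v_2&=-2gh_2+\frac{2}{3r^2}\,(2A\dot A+\kappa\dot A^2),\label{v2}\\
 \dot h_2&=-\frac{2v_2}{g}+(3D-2\kappa)h_2
 +\frac{4A^2+4\kappa A\dot A+(1+2g^2)\dot A^2+2JA}{3gr^2}.\label{h2}
\end{align}
They follow from the $(r\theta)$, $(rr)$ and trace-free angular Einstein
equations and the $\theta$-component of the Euler equation. None of these
contains the density perturbation. Equations (\ref{v2}) and (\ref{h2})
therefore also hold in a non-barotropic star. There $j_1$ is free, and
the radial Euler equation fixes the density perturbation (cf.\ Mastrano
et al.\ 2011).

We write the regular source-free solution as $h_2=gx$, $v_2=-g^2y/2$. It
describes a static tide (Hinderer 2008) and satisfies
\begin{equation}\label{xy}
 \dot x=y-\kappa x,\qquad \dot y=4x+(2\kappa-6D)y ,
\end{equation}
with $x=y>0$ at the center. With Eq.~(\ref{bg}) this gives
\begin{equation}\label{aux}
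 (Nrx)^{\displaystyle\cdot}=Nry,\qquad
 (g^2y)^{\displaystyle\cdot}=4g^2x,\qquad
 (\kappa x)^{\displaystyle\cdot}=\kappa y-(1+2g^2)x .
\end{equation}
The first two relations show that $x$ and $y$ stay positive. Moreover,
\begin{align}
 (y-x)^{\displaystyle\cdot}&=(3+3\kappa-6D)y-(4+\kappa)(y-x),\nonumber\\
 (4\kappa x-y)^{\displaystyle\cdot}&=16Px+6Dy-2\kappa(4\kappa x-y).
 \label{gap}
\end{align}
By the comparison principle,
\begin{equation}\label{radau}
 0<x\le y\le4\kappa x .
\end{equation}
In the Newtonian limit, Eq.~(\ref{xy}) is Clairaut's equation and
Eq.~(\ref{radau}) is the classical range of Radau's parameter.

Outside the star, $x$ is a combination of $(Nr)^3$ and a solution of order
$r^{-2}$. The first has a positive coefficient, since $Nrx$ is positive
and increasing. We can therefore normalize so that $x\simeq r^3/M$ and
$y\simeq4r^3/M$ at infinity.

\subsection{The exterior solution and an integral formula}

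Let $z=r/M-1$ and $L=\ln[(z+1)/(z-1)]$. The exterior solution given by
KOK is
\begin{align}
 A={}&\frac{3\mu}{8M}\left[(z+1)^2L-2z-4\right],\label{Aext}\\
 h_2={}&K\Big[\tfrac32(z^2-1)L-\frac{3z^3-5z}{z^2-1}\Big]
  +\frac{3\mu^2}{16M^4}\Big[\frac{4z^2+2z}{z^2-1}-3z\nonumber\\
 &+\tfrac12\Big(3z^2-8z-3-\frac8{z^2-1}\Big)L+(z^2-1)L^2\Big],
 \label{hext}\\
 v_2={}&K\Big[\frac{6z^2-4}{z^2-1}-3zL\Big]\nonumber\\
 &+\frac{3\mu^2}{16M^4}\Big[\frac{14z^2-8}{z^2-1}
  -\frac{z(11z^2-7)}{z^2-1}L+(2z^2+1)L^2\Big].\label{vext}
\end{align}
The constant $K$ is fixed by the continuity of $h_2$ and $v_2$ at the
surface. At large $r$,
\begin{equation}\label{asym}
 h_2\simeq\frac{Q}{r^3},\qquad v_2\simeq\frac{3MQ+\mu^2}{6r^4},\qquad
 Q=\frac85KM^3-\frac{6\mu^2}{5M}.
\end{equation}
This defines $Q$, as in Chatterjee et al.\ (2026).

Consider $W=Nr(3gyh_2+6xv_2)$. By Eqs.~(\ref{v2})--(\ref{xy}), the terms
containing $h_2$ and $v_2$ cancel in its derivative. We are left with
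$\dot W=\omega{\cal I}$, where
\[
 {\cal I}=y\left[4A^2+4\kappa A\dot A+(1+2g^2)\dot A^2+2JA\right]
 +4x(2A\dot A+\kappa\dot A^2).
\]
The function $W$ vanishes at the center, and Eq.~(\ref{asym}) gives its
limit at infinity. Thus
\begin{equation}\label{master}
 15Q+\frac{\mu^2}{M}=\int\omega{\cal I}\,ds .
\end{equation}

The integrand has no definite sign. We shall modify it by total
derivatives, as in Legendre's treatment of the second variation. For any
functions $\alpha$, $\beta$ and $\gamma$, Eq.~(\ref{maxwell}) gives
\begin{align}
 T[\alpha,\beta,\gamma]\equiv{}&\omega^{-1}
 \left[\omega(\alpha A^2+2\beta A\dot A+\gamma\dot A^2)
 \right]^{\displaystyle\cdot}\nonumber\\
 ={}&(\dot\alpha-\tau\alpha+4\beta)A^2
  +2(\dot\beta+\alpha+2\gamma)A\dot A\nonumber\\
 &+(\dot\gamma+\tau\gamma+2\beta)\dot A^2-2J(\beta A+\gamma\dot A).
 \label{total}
\end{align}

\section{Bounds on the deformation}

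\subsection{The upper bound}

Assume the hypotheses of (i). We subtract $T[4x,\,2\kappa x+g^2y,\,x]$
from ${\cal I}$. Its boundary term at infinity is $\mu^2/M$. Using
Eq.~(\ref{aux}) and writing $b=(1+g^2)y+2\kappa x$, we obtain
\begin{equation}\label{force}
 15Q=\int\omega\left[2J(bA+x\dot A)-2gx(4A^2-\dot A^2)-4g^2yA^2\right]ds .
\end{equation}
By Eq.~(\ref{Adot}), the sum of the last two terms is negative. In the
first term we insert Eqs.~(\ref{green}) and (\ref{muhat}), and exchange
the order of integration in the part containing $\eta$. This gives
\[
 15Q<6\int\frac{f_2}{f_1}
 \left[(b-n_2x)\hat\mu+\int_{-\infty}^s(b+n_1x)\,d\hat\mu\right]d\hat\mu .
\]
The function $b+n_1x$ is non-decreasing, since Eqs.~(\ref{Drange}),
(\ref{n1}) and (\ref{radau}) give
\[
 (b+n_1x)^{\displaystyle\cdot}=(4\kappa-6D+n_1)y+(4-n_1^2-2gn_1)x
 \ge4g(y-x)\ge0 .
\]
The inner integral is therefore at most $(b+n_1x)\hat\mu$, and
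\begin{equation}\label{step1}
 15Q<6\int\frac{f_2}{f_1}\,Z\,\hat\mu\,d\hat\mu,\qquad
 Z=(2+2g^2)y+(5+4k-\delta)x .
\end{equation}

We now bound this integrand by a total derivative. Define
\[
 H=\frac{f_2}{f_1}\,e^{\delta/3},\qquad V=x+y+\tfrac14(g^2y+kx).
\]
Three inequalities are needed. First, Eq.~(\ref{ric}) and $|\tau|<1$ give
\begin{equation}\label{H}
 3\dot H/H=n_1^2+n_2^2-(3+\tau)n_1-(3-\tau)n_2-4
 \ge-\tfrac12(17+\tau^2)\ge-9 .
\end{equation}
Second, Eqs.~(\ref{xy}) and (\ref{aux}) give
\begin{equation}\label{V}
 \dot V-3V+6Dy=\tfrac14(3k-g^2)(3y-2x)\ge0 ,
\end{equation}
where the sign follows from Eqs.~(\ref{kg}) and (\ref{radau}). Third,
$5V-3y=(2+\frac54g^2)y+(5+\frac54k)x$. From
$e^{\delta/3}\ge1+\delta/3$ and $2+\frac54g^2\ge3g$ we get
\begin{equation}\label{Z}
 e^{\delta/3}(5V-3y)-Z\ge
 g\left(\delta-\tfrac34g\right)y
 +\left(\tfrac83\delta-\tfrac{11}4k\right)x\ge0 .
\end{equation}
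The last step holds because Eqs.~(\ref{kg}) and (\ref{n2}) give
$\delta\ge\frac{13}{16}g$ and $\delta\ge\frac{13}{12}k$.

Equations (\ref{H}) and (\ref{V}) imply
$(HV)^{\displaystyle\cdot}\ge-6DyH$. Applying Eq.~(\ref{growth}) and then
Eq.~(\ref{Z}), we find
\begin{align*}
 15(\hat\mu^2HV)^{\displaystyle\cdot}
 &\ge H\hat\mu\,(30V\dot{\hat\mu}-90Dy\hat\mu)\\
 &\ge6H(5V-3y)\,\hat\mu\dot{\hat\mu}
 \ \ge\ 6\frac{f_2}{f_1}\,Z\,\hat\mu\dot{\hat\mu}.
\end{align*}
The product $\hat\mu^2HV$ is $O(r^7)$ at the center. At infinity it tends
to $5\mu^2/M$, because $H\simeq r^{-3}$ and $V\simeq5r^3/M$. Equation
(\ref{step1}) thus gives $15Q<75\mu^2/M$, which proves (i).

\subsection{The lower bound}

Now let $j_1$ be arbitrary and assume $g\le1/3$ in the star. The same
inequality then holds outside, where $g$ decreases. Of the earlier
inequalities we use only Eqs.~(\ref{Drange}) and (\ref{radau}), which do
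not depend on the hypotheses of (i). Put
\[
 q=g+2g^2+g^3+6g^4,\qquad \sigma=g\,dq/dg .
\]
We subtract $T[8x+4qy,\,-y,\,0]$ from ${\cal I}$. This removes $J$, and
the boundary term is $16\mu^2/M$. Equation (\ref{master}) becomes
\begin{equation}\label{stress}
 15\left(Q-\frac{\mu^2}{M}\right)=\int\omega{\cal R}\,ds ,
\end{equation}
where
\begin{align*}
 {\cal R}={}&\Big(x-\frac{y}{4\kappa}\Big)
   \left[16(u-q)A^2+4\kappa\dot A^2\right]\\
 &+4y\left[CA^2+2(\kappa-\tfrac32D-q)A\dot A
   +(1+\tfrac12g^2)\dot A^2\right],\\
 C={}&B(\kappa)+3D(2q-\sigma),\\
 B(\kappa)={}&1-\frac{g+q}{\kappa}+\kappa(\sigma-q)-2gq .
\end{align*}
The first line of ${\cal R}$ is non-negative, by Eq.~(\ref{radau}) and
$u\ge1-g\ge2/3\ge q$. It remains to show that
\[
 \Psi\equiv(1+\tfrac12g^2)\,C-(\kappa-\tfrac32D-q)^2>0 .
\]

Fix $g\in(0,1/3]$ and put $\kappa_0=\sqrt{1+g^2}$. Equations (\ref{bg})
and (\ref{Drange}) give
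\[
 \kappa\ge\kappa_0,\qquad D\le\kappa-g,\qquad
 gD\ge\tfrac12(\kappa^2-\kappa_0^2)\ge\kappa_0(\kappa-\kappa_0).
\]
Thus $(\kappa,D)$ lies in the triangle with vertices $(\kappa_0,0)$,
$(\kappa_0,\kappa_0-g)$ and $(\kappa_0+g,\kappa_0)$. Since $\Psi$ is
concave in $(\kappa,D)$, it suffices to check these three points. All
decimal coefficients below are exact.

The function $B$ is increasing, and
\[
 B(1)=1-2g-2g^2-3g^3+10g^4-12g^5,\qquad 2q-\sigma=g-g^3-12g^4>0 .
\]
For $g\le1/3$ we have $g^2/2\ge\kappa_0-1\ge1-1/\kappa_0\ge0.45g^2$.
Hence
\begin{align*}
 B(\kappa_0)&\ge B(1)+0.45g^2(g+\sigma)\\
 &=1-2g-2g^2-2.1g^3+11.8g^4-10.65g^5+10.8g^6\\
 &\ge B_0\equiv1-2g-2g^2-2.1g^3+9.45g^4 ,
\end{align*}
where we used $10.65g-10.8g^2\le2.35$.

At the first vertex, $0<\kappa_0-q\le1-g-1.5g^2-g^3-6g^4$. With $C\ge B_0$
this gives
\begin{align*}
 \Psi/g^2&\ge0.5-4.1g+16.2g^2-16.05g^3-14.275g^4-12g^5-36g^6\\
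 &\ge0.5-4.1g+16.2g^2-23.5g^3 .
\end{align*}
The derivative of this cubic has no real zero, so the cubic decreases. Its
value at $g=1/3$ is $17/270>0$.

At the second vertex,
\[
 |\kappa-\tfrac32D-q|\le0.5-0.5g+2.25g^2+g^3+6g^4\le\tfrac{25}{36},
\]
by convexity in $g$. Also
\begin{align*}
 C&\ge B_0+3(1-g+0.45g^2)(g-g^3-12g^4)\\
 &=1+g-5g^2-3.75g^3-23.55g^4+34.65g^5-16.2g^6\ \ge\ 1-1.6g .
\end{align*}
The last inequality holds at $g=0$ and $g=1/3$, and the polynomial is
concave between them. Since $(1+g^2/2)(1-1.6g)$ decreases, we obtain
$\Psi\ge133/270-(25/36)^2>0$.

At the third vertex,
\[
 |\kappa-\tfrac32D-q|\le0.5+2.25g^2+g^3+6g^4\le\tfrac{31}{36}.
\]
Using $g+q\ge2g(1+g)$, we have
\[
 C\ge B(1+g)+3(2q-\sigma)\ge1+g-4g^3-24g^4\ge1-\tfrac13g\ge\tfrac89 .
\]
Hence $\Psi\ge8/9-(31/36)^2>0$.

The form ${\cal R}$ is therefore positive definite at every radius, and
Eq.~(\ref{stress}) proves (ii).

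\subsection{Sharpness of the bounds}

Consider the EOS $p=\epsilon(\rho^{6/5}-\rho_s^{6/5})$ with surface
density $\rho_s>0$. Here $p/\rho$ increases with $\rho$. At fixed central
and surface densities, all the hypotheses of (i) and (ii) hold for small
$\epsilon$. As $\epsilon\to0$, the rescaled background tends to the
truncated Newtonian polytrope of index five,
\[
 \rho=(1+r^2)^{-5/2},\qquad r\le R ,
\]
where $R$ is set by the ratio of the two densities. In this limit
$u,\kappa,N\to1$ and $g\to0$ uniformly. By Eq.~(\ref{force}),
$QM/\mu^2$ tends to its Newtonian value.

As $R\to0$ the density becomes uniform. Then $D=1$,
$x=y=5R^3/(2M)$ and $\hat\mu\propto r^5$ inside the star. Every inequality
of Sect.~4.1 becomes an equality, so $QM/\mu^2\to5$. This is Ferraro's
star.

For $R\to\infty$ we use the Newtonian form of ${\cal R}$,
\[
 {\cal R}=16x(A+\dot A)^2-(4x-y)(8A\dot A+3\dot A^2)-12DyA\dot A .
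\]
Take $c_0=1$. The following estimates hold for $r\ge1$, uniformly in $R$.
We have $D=O(r^{-2})$ and
$[(x+y)/r^3]^{\displaystyle\cdot}=-6Dy/r^3$, with $(x+y)/r^3=5/M$ outside
the star. Hence $x$ and $y$ are $O(r^3)$, and Eq.~(\ref{gap}) gives
$4x-y=O(r)$. With $f_1=r^2$ and $f_2=1/r$, Eqs.~(\ref{green}) and
(\ref{muhat}) give
\[
 A,\ \dot A=O\big(r^{-1}\ln2r\big),\qquad A+\dot A=3r^2\eta=O(r^{-1}),
 \qquad \mu\simeq\tfrac{4\pi}{3}\ln R .
\]
The first term of ${\cal R}$ vanishes for $r>R$ and contributes
$O(\ln R)$ to Eq.~(\ref{stress}). The other terms, and the region $r<1$,
contribute $O(1)$. Since $M$ has a finite limit,
$QM/\mu^2=1+O(1/\ln R)$.

Given a value in $(1,5)$, choose two radii whose Newtonian ratios lie on
either side of it. For sufficiently small $\epsilon$, continuity in the
density ratio gives a relativistic star with that value. This proves
(iii).

Some restriction on the compactness is necessary in (ii). To see this,
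take uniform stars with $M/R\to4/9$. They have $D=u$, and $g\to1+u$
locally uniformly in $0<r\le R$. The ratio $\xi=y/x$ lies in $[1,12]$ and
obeys $\dot\xi=4-3\tau\xi-\xi^2$. The limiting equation is
$\dot\xi=(4-\xi)(1+\xi)$, and its only solution that stays in this range
as $s\to-\infty$ is $\xi=4$. With $w=(1-u)/(1+u)\in(0,1/2]$, the limit
therefore has
\[
 \dot w=2w,\qquad y=4x,\qquad x\propto w^{1/2}(1+w)^2,\qquad
 \omega\propto w^{1/2}.
\]

Choose $A\propto w^{1/2}$ inside, joined continuously to
Eq.~(\ref{Aext}). Then
\[
 {\cal I}-T[0,-y,0]=\left[96+24u+8(1+u)^2\right]xA^2 ,
\]
whose integral with weight $\omega$ over the interior is
$25\,\omega xA^2|_R$. The left-hand side contains only $A$ and $\dot A$.
The integral thus changes arbitrarily little if we cut $A$ off near the
center, smooth it at the surface, and take $M/R$ slightly below $4/9$.

In units $M=\mu=1$, the relation $\dot W=\omega{\cal I}$ now gives
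\[
 12h_2+\tfrac92v_2=\tfrac4{27}(25A^2-8A\dot A)\qquad\mbox{at }z=\tfrac54,
\]
with the exterior value of $\dot A$. Inserting
Eqs.~(\ref{Aext})--(\ref{vext}) with $L=\ln9$, we get
$36.502K-27.385\simeq16.978$, so that $Q\simeq0.745\,\mu^2/M$. Hence there
are regular ultracompact stars, with smooth currents, that violate
Eq.~(\ref{lower}).

\subsection{Ellipticity}

The ellipticity $e$ is the difference between the equatorial and polar
radii divided by the mean radius. For a barotropic star, the formula of
KOK is
\[
 e=\frac{2c_0A}{r\nu'}+\frac{3h_2}{r\nu'}-\frac32k_2
  =(z-1)c_0A+\frac32(zh_2-v_2),
\]
evaluated at $z=R/M-1$. With Eqs.~(\ref{Aext})--(\ref{vext}) this is an
elementary function $e(K)$ of $M$, $R$, $\mu$, $c_0$ and $K$. It increases
with $K$, since
\[
 \frac23\frac{\partial e}{\partial K}=\frac32z(z^2+1)L-3z^2-4
 =3\sum_{i\ge1}\Big(\frac1{2i+1}+\frac1{2i+3}\Big)z^{-2i}>0 .
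\]
Equations (\ref{upper}), (\ref{lower}) and (\ref{asym}) therefore give
\begin{equation}\label{ell}
 e\Big(\frac{11\mu^2}{8M^4}\Big)<e<e\Big(\frac{31\mu^2}{8M^4}\Big).
\end{equation}
The left inequality holds under the hypotheses of (ii), and the right one
under those of (i). Neither requires the interior solution at second
order. Under (i), Eq.~(\ref{n1}) also gives $f_1\le r^2$, so
Eq.~(\ref{growth}) yields $c_0\ge5\mu/(MR^2)$. When both sets of
hypotheses hold, this gives a lower bound on $e$ in terms of $M$, $R$ and
$\mu$ alone.

In the Newtonian limit $c_0=2\mu/I$, where $I=\bar IMR^2$ is the moment of
inertia. For the normalized ellipticity plotted by KOK, Eq.~(\ref{ell})
then becomes
\[
 2\bar I+\tfrac32\bar I^2\le\frac{eI^2}{\mu^2R^2}
 \le2\bar I+\tfrac{15}2\bar I^2 .
\]
For the polytrope of index one, $\bar I=2(\pi^2-6)/(3\pi^2)$, and the
normalized ellipticity must lie between $0.62$ and $1.04$. This agrees
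with the values near unity that KOK reported.

\section{Discussion}

We have determined the exact range of the ratio $QM/\mu^2$ for moderately
compact barotropic stars whose EOS satisfies the conditions in (i). The
upper end is the value for Ferraro's homogeneous Newtonian star, and no
relativistic star with such an EOS reaches it, however compact it is. The
lower end is approached by stars with extended envelopes. The small
scatter found by Jayawiguna et al.\ (2026) thus depends on the similarity
of realistic density profiles. Over our class the ratio varies by a factor
of five, already at low compactness.

The lower bound also shows that a moderately compact star with a poloidal
dipole field always has an oblate quadrupole moment. This remains true if
the star is stratified and the current changes sign. No radial
rearrangement of the current can reduce $Q$ to $\mu^2/M$.

The upper bound limits the gravitational-wave emission of barotropic
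models. The polar field is $B_p=2A(R)/R^2\ge2\mu/R^3$. Restoring $G$, we
have
\begin{align*}
 \frac QI<\frac{5B_p^2R^6}{4GMI}\simeq{}&2\times10^{-5}
 \Big(\frac{B_p}{10^{15}\,{\rm G}}\Big)^2
 \Big(\frac{R}{12\,{\rm km}}\Big)^6\\
 &\times\Big(\frac{1.4M_\odot}{M}\Big)
 \Big(\frac{10^{45}\,{\rm g\,cm^2}}{I}\Big).
\end{align*}

The hypotheses leave some questions open. The monotonicity of $p/\rho$ can
fail at a phase transition or near neutron drip. It enters only through
Eq.~(\ref{growth}), which can be tested directly for a tabulated EOS.
Condition (\ref{gcond}) excludes the most compact neutron stars. We have
shown that it cannot simply be dropped, but we have not found the optimal
threshold. Finally, the bounds concern poloidal dipole fields at second
order in the field strength. Toroidal fields and higher multipoles can
deform a star without changing $\mu$, so bounds for them must involve
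further data, such as the magnetic energy.

\end{document}
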